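\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\IPhi}{I_\Phi}
\newcommand{\wI}{\widetilde I_\Phi}
\newcommand{\hI}{\widehat I_\Phi}

\begin{document}
\title{On Private-Randomness-Assisted $\Phi$-Mutual Information for Arbitrary Convex Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the private-randomness-assisted max-$\Phi$-mutual information $\hI$ for an arbitrary convex generator $\Phi$. Wang and Gohari proved that $\hI$ is identically infinite or affine in Shannon's mutual information when $\Phi$ is smooth, $\Phi(0)<\infty$ and $t^2\Phi''(t)$ is concave, and they asked what happens for other generators. Assuming only convexity, we reduce $\hI$ to a finite-dimensional optimization and prove that it is either finite for all pairs of random variables or infinite for all pairs. An explicit inequality between $\Phi$ and two of its tangent lines decides which case occurs.

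We then determine when their affine formula holds. Its right-hand side is defined and finite exactly when $\Phi(t)=\Phi(0)+ct\ln t+\ell t+\Theta(t)$ with $\Theta(t)=o(t)$. For all such generators the formula is a lower bound, it is asymptotically exact on dependent i.i.d.\ sources, and we give a necessary and sufficient condition for equality. Equality holds for every dilation of $\Phi$ if and only if $2\Theta$ lies below the convex envelope of $\Theta$. This identifies the largest dilation-invariant class on which the formula is valid.
\end{abstract}

\section{Introduction}

Shannon's mutual information does not change when each of two terminals is given private randomness. This invariance can fail once the Kullback--Leibler divergence is replaced by a $\Phi$-divergence. For a convex $\Phi:(0,\infty)\to\R$, the \emph{$\Phi$-mutual information} \cite{ZZ} is
\[
\IPhi(A;B)\defeq\sum_{a,b}p(a)p(b)\,\Phi\left(\frac{p(a,b)}{p(a)p(b)}\right)-\Phi(1).
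\]
Wang and Gohari \cite{WG,WGribbons} introduced the \emph{max-$\Phi$-mutual information}
\begin{equation}\label{eq:max}
\wI(X;Y)\defeq\sup_{p_{U|XY}}\left\{\IPhi(U;X)+\IPhi(U;Y)-\IPhi(U;XY)\right\}.
\end{equation}
Private randomness can increase this quantity, which led them in \cite{WG} to the \emph{private-randomness-assisted} version
\[
\hI(X;Y)\defeq\sup_{W_1\to X\to Y\to W_2}\wI(XW_1;YW_2).
\]

The behavior of $\hI$ is known on two classes of non-affine generators \cite[Section III-C]{WG}. On the class $\mathscr F$, where $1/\Phi''$ is concave, $\hI=\wI$. On the class $\mathscr G$, where $\Phi$ is smooth and $t^2\Phi''(t)$ is concave, every generator with $\Phi(0)<\infty$ satisfies
\begin{equation}\label{eq:WG}
\hI(X;Y)=c\,I(X;Y)+\ell+\Phi(0)-\Phi(1)\qquad\text{for all }(X,Y).
\end{equation}
Here $I$ is measured in nats, $c=\lim_{t\to\infty}\Phi(t)/(t\ln t)$, and $\ell=\lim_{t\to\infty}(\Phi(t)/t-c\ln t)$ may be $+\infty$. Thus $\hI$ is affine in $I$ or identically infinite. The behavior of $\hI$ outside $\mathscr F\cup\mathscr G$ is posed as an open problem in \cite[Section VII]{WG}.

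We address this problem in three steps.
\begin{enumerate}[\rm (i)]
\item \emph{Computation.} For every convex $\Phi$, we express $\hI(X;Y)$ as an optimization whose dimension depends only on the alphabet sizes (Theorem~\ref{thm:formula}).

\item \emph{A dichotomy for all convex generators.} Let $L_s$ be the tangent line of $\Phi$ at $s$. We prove that $\hI$ is finite for every pair if $\Phi(0)<\infty$ and
\[
L_s(r)+L_t(r)-\Phi(r)\le C(st+r),\qquad r,s,t\ge1,
\]
for some constant $C$, and is infinite for every pair otherwise (Theorem~\ref{thm:finite}).

\item \emph{The range of the affine formula.} Among all generators for which the right-hand side of \eqref{eq:WG} is defined and finite, we characterize those satisfying \eqref{eq:WG} by a functional inequality (Theorem~\ref{thm:affine}). Both $\mathscr F$ and $\mathscr G$ are closed under the dilations $\Phi(t)\mapsto\Phi(mt)$, and we describe explicitly the largest dilation-invariant class on which the finite case of \eqref{eq:WG} holds (Theorem~\ref{thm:explicit}). Unless $\Phi$ oscillates at infinity, no other affine formula can hold for all of its dilations (Theorem~\ref{thm:forced}). We do not classify the affine formulas of oscillating generators.
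\end{enumerate}

Finiteness of $\hI$ amounts to the inequality $\IPhi(U;X)+\IPhi(U;Y)\le\IPhi(U;XY)+C$ for independent $X,Y$. For $\Phi\in\mathscr F$ this holds with $C=0$, by the subadditivity of $\Phi$-entropy \cite{LO,Chafai,BG,MGY}. Inequalities in the opposite direction are studied in \cite{AZGYM,AG}, and one-sided chain rules for general divergences in \cite{Lacker}.

Several of our tools come from \cite{WG}: the concave envelope representation, the separation of the term $ct\ln t$, the auxiliary variable that reveals large uniform private variables, and the iteration used in Corollary~\ref{cor:growth}(i). Linearization by tangents is familiar from the duality proof of subadditivity \cite{BBLM,Chafai}, and our cardinality reduction is in the spirit of \cite{GA}.

\subsection{Organization}
Section~\ref{sec:comp} treats computation, Section~\ref{sec:finite} finiteness, and Section~\ref{sec:affine} the affine formula. Section~\ref{sec:future} describes what remains open. The longer proofs are collected in the appendices.

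\subsection{Notations}
Alphabets are finite, and symbols of probability zero are ignored. The generator $\Phi$ is convex, $\Phi'$ is its right derivative, and $\Phi(0)$ is its limit at zero. If $\Phi(0)=\infty$, the supremum in \eqref{eq:max} is taken over those $U$ for which the three terms are finite, and all likelihood ratios and functions $f$ below are required to be positive. Asymptotic notation for generators refers to $t\to\infty$. We call $\hI$ \emph{affine} if $\hI=c_1I+c_2$ on all pairs, for some real constants $c_1,c_2$.

An \emph{extension} of $(X,Y)$ is a pair $(A,B)=(XW_1,YW_2)$ with $W_1\to X\to Y\to W_2$. For any pair $(A,B)$ and any $f=f(A,B)\ge0$, write $f_A\defeq\E[f|A]$ and $f_B\defeq\E[f|B]$. For a function $\Psi$, not necessarily convex, set
\[
\Delta_\Psi(f)\defeq\E\left[\Psi(f_A)+\Psi(f_B)-\Psi(f)\right].
\]
An auxiliary variable $U$ is specified by its law and the ratios $f^u\defeq p_{AB|u}/p_{AB}$, subject to $\E[f^u]=1$ and $\sum_up(u)f^u=1$. In these terms,
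\begin{equation}\label{eq:obj}
\IPhi(U;A)+\IPhi(U;B)-\IPhi(U;AB)=\sum_up(u)\Delta_\Phi(f^u)-\Phi(1).
\end{equation}
Hence $\hI$ is unchanged when an affine function is added to $\Phi$, and
\begin{equation}\label{eq:stable}
|\Phi_1(t)-\Phi_2(t)|\le C(1+t)\ \text{ for all }t\ge0\quad\Longrightarrow\quad \widehat I_{\Phi_1}\le\widehat I_{\Phi_2}+8C.
\end{equation}
For $\Phi(t)=t\ln t$ and an extension $(A,B)$ of $(X,Y)$, the quantity \eqref{eq:obj} equals $I(X;Y)-I(A;B|U)$, so $\hI=I$.

\section{Computation of $\hI$}\label{sec:comp}

For a distribution $q\ll p_{XY}$, define
\begin{equation}\label{eq:g}
g(q)\defeq\sup\left\{\Delta_\Phi(f):\ \E[f|X,Y]=q/p_{XY}\right\},
\end{equation}
where the supremum is over all extensions $(A,B)$ of $(X,Y)$ and all $f(A,B)\ge0$.

\begin{theorem}\label{thm:formula}
For every convex $\Phi$,
\[
\hI(X;Y)=\sup\sum_i\omega_ig(q_i)-\Phi(1),
\]
where the supremum is over convex combinations $\sum_i\omega_iq_i=p_{XY}$. It suffices to use $|\mathcal X||\mathcal Y|$ terms, and to take $|\mathcal W_1|\le|\mathcal Y|+1$ and $|\mathcal W_2|\le|\mathcal X|+1$ in \eqref{eq:g}.
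\end{theorem}

Appendix~\ref{app:formula} contains the proof. To state the two cases that we use later, define
\[
F(m)\defeq\sup\{\Delta_\Phi(f):A,B\text{ independent},\ \E[f]=m\},\qquad
F_n(t)\defeq\sup_{\substack{t_1,\dots,t_n\ge0\\ t_1+\dots+t_n=t}}\ \sum_{z=1}^nF(t_z).
\]

\begin{corollary}\label{cor:F}
We have $\hI(X;Y)\ge F(1)-\Phi(1)$, with equality if $X$ and $Y$ are independent. If $\Phi(0)<\infty$ and $Z_n$ is uniform on $n$ points, then $\hI(Z_n;Z_n)=F_n(n)/n-\Phi(1)$.
\end{corollary}

\begin{proof}
Functions of private variables independent of $(X,Y)$ show that $g(p_{XY})\ge F(1)$. An extension of an independent pair is independent, so \eqref{eq:obj} gives equality in that case. For $X=Y=Z_n$, conditioning on $Z_n$ gives $g(q)=\frac1n\sum_zF(nq(z))$. The cyclic shifts of $q$ share this value and average to the uniform law.
\end{proof}

We also record that the closed form of \cite[Section III-A]{WG} extends beyond $\mathscr G$. As shown in \cite{WG}, $t\Phi''(t)$ is nonincreasing for every $\Phi\in\mathscr G$. Their argument of revealing one variable at a time needs only this weaker property.

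\begin{proposition}
Suppose $\Phi(0)<\infty$, $\Phi$ is twice differentiable on $(0,\infty)$, and $t\Phi''(t)$ is nonincreasing. Then
\[
\wI(X;Y)=\IPhi(X;X)+\IPhi(Y;Y)-\IPhi(XY;XY).
\]
\end{proposition}

\begin{proof}
Let $H_x(h)\defeq\E[\Phi(h)|X=x]-\Phi(\E[h|X=x])$. Then
\[
\IPhi(U;XY)-\IPhi(U;X)=\sum_{u,x}p(u)p(x)H_x(f^u).
\]
Replacing $U$ by $(U,X)$ turns $H_x(f^u)$ into $\lambda H_x(f^u/\lambda)$, where $\lambda=p(x|u)$; the terms with $\lambda=0$ vanish. No term increases, since $\Phi(t)-\lambda\Phi(t/\lambda)$ is convex. By data processing, $\IPhi(U;Y)$ does not decrease. Repeating the step with $Y$, we may assume that $U$ determines $(X,Y)$. Data processing then turns each term of \eqref{eq:max} into the corresponding self-information.
\end{proof}

\section{The finiteness dichotomy}\label{sec:finite}

\subsection{A criterion for all convex generators}

\begin{definition}
Let $L_s(r)\defeq\Phi(s)+\Phi'(s)(r-s)$. Define
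\[
\kappa_\Phi\defeq\sup_{r,s,t\ge1}\frac{L_s(r)+L_t(r)-\Phi(r)-L_1(r)}{st+r},\qquad d_\Phi\defeq\Phi(0)-L_1(0).
\]
\end{definition}
Both quantities lie in $[0,\infty]$ and are unchanged when an affine function is added to $\Phi$.

\begin{theorem}\label{thm:finite}
Let $\Phi$ be convex. If $\Phi(0)=\infty$, then $\hI$ is identically infinite. If $\Phi(0)<\infty$, then for every $(X,Y)$,
\[
\frac{\kappa_\Phi}{16}-d_\Phi\ \le\ \hI(X;Y)\ \le\ d_\Phi+\kappa_\Phi\left(1+\min\{|\mathcal X|,|\mathcal Y|\}\right).
\]
Thus $\hI$ is finite for every pair if $\Phi(0)$ and $\kappa_\Phi$ are finite, and infinite for every pair otherwise.
\end{theorem}

Appendix~\ref{app:finite} contains the proof. The linear dependence on the alphabet size cannot be improved, since $\hI(Z_n;Z_n)\ge n-1$ for $\Phi(t)=(t-1)^2$.

\subsection{Growth conditions}

\begin{corollary}\label{cor:growth}
Suppose $\Phi(0)<\infty$, and let $c\defeq\liminf_{t\to\infty}\Phi(t)/(t\ln t)\in[0,\infty]$.
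\begin{enumerate}[\rm (i)]
\item If $\hI$ is finite, then $\Phi(t)=O(t^2)$. If in addition $c<\infty$, then $\Phi(t)\le ct\ln t+O(t)$.
\item If $\Phi(t)=ct\ln t+O(t)$, then $\hI-cI$ is bounded uniformly over all pairs.
\item If $t\Phi''(t)$ is continuous and nonincreasing for large $t$, then $\hI$ is finite if and only if $\Phi(t)=ct\ln t+O(t)$.
\item If $t\Phi''(t)$ is continuous and nondecreasing for large $t$, then $\hI$ is finite if and only if $\Phi(t)=O(t^2)$.
\end{enumerate}
\end{corollary}

Appendix~\ref{app:growth} contains the proof. Finiteness is therefore not monotone in the growth of $\Phi$. It holds for linear growth, fails strictly between $t$ and $t\ln t$, holds from $t\ln t$ to $t^2$ under (iv), and fails beyond $t^2$. Table~\ref{tab} lists some examples.

\begin{table}[h]
\centering
\caption{The quantity $\hI$ for some standard generators}\label{tab}
\renewcommand{\arraystretch}{1.25}
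\begin{tabular}{llll}
\toprule
Divergence & $\Phi(t)$ & $\hI(X;Y)$ & Reference\\
\midrule
Total variation & $|t-1|/2$ & $1$ & Corollary~\ref{cor:WG}\\
Hockey-stick, $\gamma\ge1$ & $\max\{t-\gamma,0\}$ & $1$ & Corollary~\ref{cor:WG}\\
Triangular discrimination & $(t-1)^2/(t+1)$ & $2$ & Corollary~\ref{cor:WG}\\
Reverse KL, Jeffreys, Neyman & $-\ln t$,\ \ $(t-1)\ln t$,\ \ $(t-1)^2/t$ & $\infty$ & Theorem~\ref{thm:finite}\\
Logarithmic, $\beta>0$ & $t\ln^\beta(1+t)$ & finite iff $\beta\ge1$ & Corollary~\ref{cor:growth}\\
Power and $\chi^\alpha$, $\alpha>1$ & $t^\alpha$,\ \ $|t-1|^\alpha$ & finite iff $\alpha\le2$ & Corollary~\ref{cor:growth}\\
\bottomrule
\end{tabular}
\end{table}

\section{The affine formula}\label{sec:affine}

\subsection{A necessary and sufficient condition}

\begin{definition}
A convex $\Phi$ is of \emph{Shannon type} if $\Phi(0)<\infty$ and
\[
\Phi(t)=\Phi(0)+ct\ln t+\ell t+\Theta(t),\qquad\Theta(t)=o(t),
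\]
for some $c\ge0$ and $\ell\in\R$. We then write $K_\Phi\defeq\ell+\Phi(0)-\Phi(1)=-\Theta(1)$.
\end{definition}

These are precisely the generators for which the right-hand side of \eqref{eq:WG} is defined and finite. The remainder $\Theta$ is continuous and $\Theta(0)=0$, but it need not be convex. For $f(X,Y)\ge0$ with $\E[f]=1$, let $I_f(X;Y)$ denote the mutual information under the law $f\cdot p_{XY}$.

\begin{theorem}\label{thm:affine}
Suppose $\Phi$ is of Shannon type.
\begin{enumerate}[\rm (i)]
\item For every pair, $\hI(X;Y)\ge cI(X;Y)+K_\Phi$.
\item If $(X^n,Y^n)$ consists of $n$ i.i.d.\ copies of a pair with $I(X;Y)>0$, then
\[
\hI(X^n;Y^n)=cnI(X;Y)+K_\Phi+o(1)\qquad\text{as }n\to\infty.
\]
\item The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\hI$ is affine;
\item $\hI=cI+K_\Phi$;
\item for every pair $(X,Y)$ and every $f(X,Y)\ge0$ with $\E[f]=1$,
\begin{equation}\label{eq:crit}
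\Delta_\Theta(f)\le c\,I_f(X;Y).
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

Appendix~\ref{app:affine} contains the proof.

\subsection{The largest dilation-invariant class}

Let $\check\Theta$ be the largest convex function below $\Theta$ on $[0,\infty)$. Equivalently, $\check\Theta(t)$ is the infimum of $\E[\Theta(T)]$ over finitely supported $T\ge0$ with mean $t$. For $m>0$, write $\Phi_m(t)\defeq\Phi(mt)$.

\begin{theorem}\label{thm:explicit}
Suppose $\Phi$ is of Shannon type.
\begin{enumerate}[\rm (i)]
\item If $2\Theta\le\check\Theta$ on $[0,\infty)$, then $\hI=cI+K_\Phi$.
\item If $\hI$ is affine, then $2\Theta\le\check\Theta$ on $[1,\infty)$ and $\Theta\le0$ on $[0,\infty)$.
\item $\widehat I_{\Phi_m}$ is affine for every $m>0$ if and only if $2\Theta\le\check\Theta$ on $[0,\infty)$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:explicit} contains the proof. The special case of a convex remainder already includes the theorem of Wang and Gohari, because $t\Phi''(t)$ decreases to $c$ for $\Phi\in\mathscr G$.

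\begin{corollary}\label{cor:WG}
Suppose $\Phi(0)<\infty$, $c\defeq\liminf_{t\to\infty}\Phi(t)/(t\ln t)<\infty$, and $\Phi(t)-ct\ln t$ is convex. Then $\ell\in(-\infty,\infty]$ exists and \eqref{eq:WG} holds. In particular, \eqref{eq:WG} holds for every convex $\Phi$ with $\Phi(0)<\infty$ and $c=0$.
\end{corollary}

\begin{proof}
By convexity, $(\Phi(t)-\Phi(0))/t-c\ln t$ is nondecreasing, with limit $\ell$. If $\ell=\infty$, then $\hI$ is identically infinite by Corollary~\ref{cor:growth}(i) and Theorem~\ref{thm:finite}. Otherwise $\Theta$ is convex and nonpositive, so $2\Theta\le\Theta=\check\Theta$.
\end{proof}

The next result shows that the Shannon type assumption in Theorem~\ref{thm:explicit}(iii) excludes only bounded oscillation.

\begin{theorem}\label{thm:forced}
Let $\Phi$ be any convex function such that $\widehat I_{\Phi_m}$ is affine for every $m>0$. Then $\Phi(0)<\infty$ and $\Phi(t)=ct\ln t+O(t)$ for some $c\ge0$.
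\end{theorem}

Appendix~\ref{app:forced} contains the proof. Call $\Phi$ \emph{non-oscillating} if $\Phi(t)/t-c\ln t$ has a limit in $[-\infty,\infty]$ for every $c\ge0$. This holds, for instance, when $t\Phi''(t)$ is eventually monotone, since $\Phi(t)-ct\ln t$ is then eventually convex or eventually concave. Theorems~\ref{thm:explicit} and~\ref{thm:forced} give the following classification.

\begin{corollary}\label{cor:class}
For a non-oscillating convex $\Phi$, the quantity $\widehat I_{\Phi_m}$ is affine for every $m>0$ if and only if $\Phi$ is of Shannon type and $2\Theta\le\check\Theta$.
\end{corollary}

\subsection{Examples}

In each example, $\Phi(t)=ct\ln t+\Theta(t)$ with $\Theta(t)=t\rho(\ln t)$, where $\rho'$ and $\rho''$ are bounded. Since $t\Phi''(t)=c+(\rho'+\rho'')(\ln t)$, we can fix $c\ge1$ so that $\Phi$ is convex. We write $\theta(t)\defeq t/(1+t)$, which is concave.

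\begin{example}[A sharp threshold]
Let $\Theta(t)=-(1+\lambda\sin\ln t)\,\theta(t)$ with $0\le\lambda\le1$. Then $\hI$ is affine if and only if $\lambda\le1/3$. Indeed, for $\lambda\le1/3$,
\[
2\Theta\le-2(1-\lambda)\theta\le-(1+\lambda)\theta\le\check\Theta,
\]
so $\hI=cI+1/2$. In all cases $\check\Theta$ is convex and nonpositive, hence nonincreasing. For $\lambda>1/3$ its limit is at most $-(1+\lambda)<-2(1-\lambda)=\limsup_{t\to\infty}2\Theta(t)$, so the condition in Theorem~\ref{thm:explicit}(ii) fails. Then $\hI$ stays within a constant of $cI$ without being affine, which cannot happen in $\mathscr G$.
\end{example}

\begin{example}[The role of dilations]\label{ex:gap}
Let $\chi$ be smooth and compactly supported in $(0,1/10)$, with $0\le\chi\le1$ and $\chi(1/20)=1$. Put $\Theta(t)=-\theta(t)+\mu t\chi(t)$.

For $\mu=1$, we have $2\Theta\le-\theta\le\check\Theta$ on $[1,\infty)$. Yet $\hI$ is not affine, because $\Theta(1/20)>0$.

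For $\mu=2/3$ and $t=1/20$, the chord over $[0,1/10]$ gives $\check\Theta(t)\le-\frac{10}{11}t<-\frac23t\le2\Theta(t)$. Yet $\hI$ is affine. To verify \eqref{eq:crit}, let $q=f\cdot p_{XY}$, $S=\{f_X<1/10\}$ and $T=\{f_Y<1/10\}$. Jensen's inequality and $0\le\theta(t)\le t$ give
\[
-\E[\Theta(f)]\le\E[\theta(f)]\le\E[\theta(f_X)\ind_{S^c}]+\E[\theta(f_Y)\ind_{T^c}]+q(S\cap T).
\]
Since $\Theta(t)\le-t/5$ on $[0,1/10]$ and $\Theta=-\theta$ elsewhere, it follows that $\Delta_\Theta(f)\le q(S\cap T)-q(S)/5$. The Donsker--Varadhan inequality for the function $\ind_{S\cap T}$ gives $q(S\cap T)\le I_f(X;Y)+(e-1)q(S)q(T)$. As $q(T)\le1/10$, we obtain \eqref{eq:crit}.

Thus, for a single generator, neither $[0,\infty)$ nor $[1,\infty)$ makes the condition $2\Theta\le\check\Theta$ equivalent to \eqref{eq:crit}.
\end{example}

\begin{example}[An oscillating generator]\label{ex:osc}
Let $\rho(x)=\cos\left((1+x^2)^{1/4}\right)$. This $\Phi$ is not of Shannon type, but the decomposition \eqref{eq:J} in Appendix~\ref{app:affine} remains valid, and $J\le3$ because $|\Theta(t)|\le t$. Take $W_1,W_2$ uniform on $n$ points and independent of $(X,Y)$, and let $U=(A,B)$. Then
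\[
J=2\cos v_n-\cos(\sqrt2\,v_n)+o(1),\qquad v_n=\sqrt{\ln n}.
\]
The upper limit is $3$, since $\sqrt2$ is irrational and $v_{n+1}-v_n\to0$. Hence $\hI=cI+3-\cos1$. The same argument applies to every dilation, so Corollary~\ref{cor:class} needs its hypothesis.
\end{example}

\section{Future work}\label{sec:future}

\textbf{Other affine formulas.} Theorem~\ref{thm:affine} determines when the finite case of \eqref{eq:WG} holds. Example~\ref{ex:osc} shows that $\hI$ can also be affine when $\ell$ does not exist, and we have not classified such generators. We also do not know whether Theorem~\ref{thm:forced} remains true if only $\hI$ itself is assumed to be affine.

\textbf{Invariance under private randomness.} The identity $\hI=\wI$ holds on $\mathscr F$. It would be interesting to find all generators with this property.

\appendices

\section{Proof of Theorem~\ref{thm:formula}}\label{app:formula}

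For any extension and any $U$, we have $\E[f^u|X,Y]=p_{XY|u}/p_{XY}$, so $\Delta_\Phi(f^u)\le g(p_{XY|u})$. By \eqref{eq:obj}, this proves the upper bound on $\hI$.

For the lower bound, fix a convex combination $\sum_i\omega_iq_i=p_{XY}$ and, for each $i$, a function $f_i$ that is feasible for $g(q_i)$ on its own extension. Approximate the private channels by rational channels with the same supports. Multiply $f_i$ by a function of $(x,y)$, tending to one, so that $\E[f_i|X,Y]$ is preserved. By continuity, this changes $\Delta_\Phi(f_i)$ arbitrarily little.

If $n$ is a common denominator, each channel can be realized as a function of its input and a uniform variable on $\Z_n$. We may therefore regard all the $f_i$ as functions on one extension, in which $W_1,W_2$ are uniform on $\Z_n$ and independent of each other and of $(X,Y)$. For $u=(i,j,k)$ with $j,k\in\Z_n$, set
\[
p(u)=\frac{\omega_i}{n^2},\qquad f^u(x,w_1,y,w_2)=f_i(x,w_1+j,y,w_2+k).
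\]
Then $\E[f^u]=1$ and $\sum_up(u)f^u=\sum_i\omega_iq_i/p_{XY}=1$, so these data define an auxiliary variable. Since $\Delta_\Phi(f^u)=\Delta_\Phi(f_i)$, the lower bound follows.

With the $q_i$ and $f_i$ fixed, the choice of $\omega$ is a linear program with at most $|\mathcal X||\mathcal Y|$ equality constraints. This bounds the number of terms.

Finally, fix $f$ and $p_{W_2|Y}$ in \eqref{eq:g}, and vary $p_{W_1|X}$. The function $f_A$ and the law of $B$ do not change, while $f_B$ varies linearly. Hence $\E[\Phi(f_A)-\Phi(f)]$ is linear and $\E[\Phi(f_B)]$ is convex in $p_{W_1|X}$. For each $x$, feasibility imposes at most $|\mathcal Y|+1$ linear equalities on $p_{W_1|x}$, including normalization. The maximum is therefore attained at a vertex, where each $p_{W_1|x}$ has at most $|\mathcal Y|+1$ atoms. We relabel the atoms separately for each $x$ and repeat the argument for $W_2$.

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

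\begin{lemma}\label{lem:upper}
Suppose $\Phi(0)=\Phi'(1)=0$ and $\kappa_\Phi<\infty$. For every pair $(A,B)$ and every $f(A,B)\ge0$,
\[
\Delta_\Phi(f)\le\kappa_\Phi\,\E[f_Af_B+f].
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi^-+\Phi^+$, where $\Phi^-(t)=\Phi(\min\{t,1\})$ and $\Phi^+(t)=\Phi(\max\{t,1\})-\Phi(1)$. The function $\Phi^-$ is convex and nonpositive, so Jensen's inequality gives $\Delta_{\Phi^-}(f)\le\E[\Phi^-(f_A)]\le0$.

Let $M_s=L_s-\Phi(1)$ for $s\ge1$ and $M_s=0$ for $s<1$. Each $M_s$ is affine, $M_s\le\Phi^+$, and $M_s(s)=\Phi^+(s)$. We claim that
\[
M_s(r)+M_t(r)-\Phi^+(r)\le\kappa_\Phi(st+r),\qquad r,s,t\ge0.
\]
For $r,s,t\ge1$ this is the definition of $\kappa_\Phi$, because $L_1\equiv\Phi(1)$. If one of $r,s,t$ is less than one, the left-hand side is nonpositive. This proves the claim.

Conditioning on $A$ gives $\E[M_{f_A}(f)]=\E[M_{f_A}(f_A)]=\E[\Phi^+(f_A)]$, and likewise for $B$. It remains to substitute $(r,s,t)=(f,f_A,f_B)$ in the claim and take expectations.
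\end{proof}

\emph{Upper bound.} We may assume that $\kappa_\Phi<\infty$ and $\Phi(0)=\Phi'(1)=0$, so that $d_\Phi=-\Phi(1)$. By Lemma~\ref{lem:upper}, the objective \eqref{eq:obj} is at most
\[
d_\Phi+\kappa_\Phi\Big(1+\sum_up(u)\E[f^u_Af^u_B]\Big).
\]
Let $f^u_X=\E[f^u|X]$ and $f^u_Y=\E[f^u|Y]$. The Markov chain $W_1\to X\to Y\to W_2$ gives $\E[f^u_Af^u_B]=\E[f^u_Xf^u_Y]$. Since $f^u_X\le1/p(X)$ and $\sum_up(u)f^u_Y=1$, the sum over $u$ is at most $\E[1/p(X)]=|\mathcal X|$. By symmetry, it is also at most $|\mathcal Y|$.

\emph{Lower bound.} Now normalize $\Phi(1)=\Phi'(1)=0$. Then $\Phi\ge0$, $L_1=0$, and $\Phi\le d_\Phi$ on $[0,1]$. Given $r,s,t\ge1$, set
\[
\lambda=\frac14\sqrt{\frac{st}{st+r}},\qquad\alpha=\frac\lambda s,\qquad\beta=\frac\lambda t.
\]
Let $A\sim\Bern(\alpha)$ and $B\sim\Bern(\beta)$ be independent, and define
\[
f(1,1)=r,\qquad f(1,0)=s,\qquad f(0,1)=t,\qquad f(0,0)=v,
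\]
where $v$ is chosen so that $\E[f]=1$. The first three values are at least one and contribute at most $\frac1{16}+\frac14+\frac14$ to the mean. Hence $0<v\le1$. By convexity,
\[
\E[\Phi(f_A)]\ge\alpha L_s\big((1-\beta)s+\beta r\big)=\alpha(1-\beta)\Phi(s)+\alpha\beta L_s(r),
\]
and similarly for $f_B$. Subtracting $\E[\Phi(f)]$, we obtain
\[
\Delta_\Phi(f)\ge\alpha\beta\big(L_s(r)+L_t(r)-\Phi(r)\big)-\Phi(v)\ge\frac{L_s(r)+L_t(r)-\Phi(r)}{16(st+r)}-d_\Phi.
\]
Corollary~\ref{cor:F} gives the lower bound.

\emph{The case $\Phi(0)=\infty$.} Keep the normalization $\Phi\ge0$. Let $A,B$ be independent fair bits, with $f(1,1)=4-3\epsilon$ and $f=\epsilon$ elsewhere. Then $\Delta_\Phi(f)\ge\frac14\Phi(\epsilon)-\frac14\Phi(4-3\epsilon)\to\infty$ as $\epsilon\downarrow0$, and Corollary~\ref{cor:F} applies again.

\section{Proof of Corollary~\ref{cor:growth}}\label{app:growth}

(i) Taking $r=s=t$ in the definition of $\kappa_\Phi$ gives $\Phi(t)=O(t^2)$. Next assume $\Phi(0)=0$, so that $G(t)\defeq\Phi(t)/t$ is nondecreasing, and put $C=F(1)<\infty$. Let $A,B$ be independent and uniform on $n$ and $k$ points, and let $f=nk\ind_{\{A=B=1\}}$. This gives
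\[
G(n)+G(k)-G(nk)\le C.
\]
By induction, $G(n^j)-C\ge j(G(n)-C)$. Using $G(t)\ge G(n^j)$ for $n^j\le t<n^{j+1}$, we obtain $c\ge(G(n)-C)/\ln n$ for all $n\ge2$. Monotonicity of $G$ then gives $G(t)\le c\ln t+O(1)$.

(ii) Compare $\Phi$ with $ct\ln t$ in \eqref{eq:stable}.

(iii) Integrating twice shows that the limit of $t\Phi''(t)$ is $c$. Thus $\Phi(t)-ct\ln t$ is eventually convex, and so is bounded below by an affine function. The assertion follows from (i) and (ii).

(iv) Necessity follows from (i). For sufficiency, let $h(t)=t\Phi''(t)$ be nondecreasing on $[t_0,\infty)$. Replacing $h$ by $h(\max\{t,t_0\})$ and integrating twice changes $\Phi$ by at most a multiple of $1+t$. By \eqref{eq:stable}, we may therefore assume that $h$ is nondecreasing on $(0,\infty)$ and that $\Phi(1)=\Phi'(1)=0$. Then $\Phi'(v)\le0$ for $v\le1$ and $\Phi'(v)\le\Phi(2v)/v$ for $v\ge1$. Hence there is a $C\ge0$ with $\Phi'(v)\le Cv$ for all $v>0$.

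Let $s\ge t\ge1$, $r\ge1$, and $N=L_s(r)+L_t(r)-\Phi(r)$. Since $L_t(0)\le L_t(1)\le0$, we have $L_t(r)\le r\Phi'(t)$. If $r\le es$, then $N\le r\Phi'(t)\le eCst$. If $r>es$, then
\[
\Phi(r)-L_s(r)=\int_s^r(r-u)\frac{h(u)}u\,du\ge r\,h(t)\ln\frac r{es}.
\]
Put $v=est/r<t$. Since $\Phi'(t)-\Phi'(v)\le h(t)\ln(t/v)$,
\[
N\le r\left(\Phi'(t)-h(t)\ln\frac tv\right)\le r\Phi'(v)\le eCst.
\]
Thus $\kappa_\Phi\le eC$, and Theorem~\ref{thm:finite} applies.

\section{Proof of Theorem~\ref{thm:affine}}\label{app:affine}

Separating the term $ct\ln t$ in \eqref{eq:obj} gives
\begin{equation}\label{eq:J}
\hI(X;Y)=cI(X;Y)-\Theta(1)+\sup J,\qquad J\defeq\sum_up(u)\Delta_\Theta(f^u)-cI(A;B|U),
\end{equation}
where the supremum is over all extensions and all $U$. Write $R(t)\defeq\Theta(t)/t$.

(i) Let $f(X,Y)\ge0$ have mean one, and let $\epsilon\ge0$ satisfy $\epsilon f\le1$. Take $W_1,W_2$ uniform on $n$ points, independent of each other and of $(X,Y)$. Set $U=0$ with conditional probability $\epsilon f(X,Y)$, and $U=(A,B)$ otherwise.

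The value $U=0$ contributes $\epsilon(\Delta_\Theta(f)-cI_f(X;Y))$ to $J$. For any other value $u=(x,w_1,y,w_2)$, we have $I(A;B|U=u)=0$ and
\[
\Delta_\Theta(f^u)=R\left(\frac n{p(x)}\right)+R\left(\frac n{p(y)}\right)-R\left(\frac{n^2}{p(x,y)}\right).
\]
This tends to zero as $n\to\infty$, uniformly in $u$. Therefore
\begin{equation}\label{eq:pad}
\sup J\ge\epsilon\big(\Delta_\Theta(f)-cI_f(X;Y)\big).
\end{equation}
The choice $\epsilon=0$ proves (i).

(ii) If $c=0$, then $\Theta$ is convex and $R$ is nondecreasing with limit zero. Hence $\Delta_\Theta(f)\le\E[\Theta(f_A)]\le0$, and $\sup J=0$ for every pair.

Suppose $c>0$, and fix $\eta>0$. Since $\Theta$ is continuous, $\Theta(0)=0$ and $\Theta(t)=o(t)$, there is an $M$ with
\[
|\Theta(t)|\le\eta(1+t)+M\min\{t,1\},\qquad t\ge0.
\]
Let $(A,B)$ extend $(X^n,Y^n)$, put $\omega_A=\sum_up(u)\E[\min\{f^u_A,1\}]$, and define $\omega_B$ in the same way. By Jensen's inequality, the corresponding quantity for $f^u$ is at most $\omega_A$. Thus
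\begin{equation}\label{eq:Jbound}
J\le6\eta+M(2\omega_A+\omega_B)-cI(A;B|U).
\end{equation}
In particular, $J\le0$ unless $I(A;B|U)\le D\defeq(6\eta+3M)/c$, which we now assume.

We use information densities $\imath$ under the joint law of $(U,A,B)$. Each such density $\xi$ satisfies $\E[e^{-\xi}]\le1$. Hence $\Pr[\xi\le-N]\le e^{-N}$ and $\E[\max\{\xi,0\}]\le\E[\xi]+1$. The chain rule and the identity $\imath(A;B)=\imath(X^n;Y^n)$ give
\[
\imath(A;U)=\imath(X^n;Y^n)+\imath(A;U|B)-\imath(A;B|U).
\]
For every $N>0$, the union bound and Markov's inequality then yield
\begin{align*}
\omega_A=\E\big[\min\{1,e^{-\imath(A;U)}\}\big]&\le e^{-N}+\Pr[\imath(A;U)\le N]\\
&\le2e^{-N}+\frac{D+1}N+\Pr[\imath(X^n;Y^n)\le3N].
\end{align*}
The same bound holds for $\omega_B$, and it depends on neither the extension nor $U$. The last probability tends to zero by the law of large numbers. Letting $n\to\infty$, then $N\to\infty$, and then $\eta\downarrow0$ in \eqref{eq:Jbound} shows that $\limsup_n\sup J\le0$. Together with (i), this proves (ii).

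(iii) By (ii), an affine $\hI$ has slope $c$ and intercept $K_\Phi$, so (a) and (b) are equivalent. If (b) holds, then \eqref{eq:pad} with $\epsilon>0$ gives (c). If (c) holds, we apply it to the pair $(A,B)$ and each $f^u$. This gives $J\le0$, and (b) follows from (i).

\section{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}

(i) By the assumption and Jensen's inequality,
\[
2\E[\Theta(f_X)]\le\E[\check\Theta(f_X)]\le\E[\check\Theta(f)]\le\E[\Theta(f)].
\]
The same holds for $f_Y$. Thus $\Delta_\Theta(f)\le0$, and \eqref{eq:crit} holds.

(ii) By Theorem~\ref{thm:affine}, we may use \eqref{eq:crit}. We choose $p_{XY}$ and $f$ so that $f\cdot p_{XY}$ is a product law. Let $\tau:\Z_k\to(0,\infty)$ have harmonic mean $t\ge1$. On the alphabet $\Z_k\cup\{*\}$, define
\[
p(x,y)=\frac1{k^2\tau(x+y)},\qquad f(x,y)=\tau(x+y),\qquad x,y\in\Z_k,
\]
together with $p(*,*)=1-1/t$ and $f(*,*)=0$. The law $f\cdot p_{XY}$ is uniform on $\Z_k^2$, so $I_f(X;Y)=0$. Moreover, $f_X=f_Y=t$ on $\Z_k$. With $R(t)=\Theta(t)/t$, inequality \eqref{eq:crit} reads $2R(t)\le\frac1k\sum_jR(\tau(j))$. Repeating values of $\tau$ and using continuity, we obtain
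\[
2R(t)\le\sum_iw_iR(t_i)\qquad\text{whenever}\qquad\frac1t=\sum_i\frac{w_i}{t_i}<1,
\]
for every probability vector $(w_i)$ and all $t_i>0$.

Let $T>0$ take the values $t_i$ with probabilities $\pi_i$, and have mean $t>1$. The choice $w_i=\pi_it_i/t$ gives $2\Theta(t)\le\E[\Theta(T)]$. Applying this to $T+\delta$ and letting $\delta\downarrow0$ extends it to all $T\ge0$ with mean $t\ge1$. Hence $2\Theta\le\check\Theta$ on $[1,\infty)$. Since $\check\Theta\le\Theta$, we also have $\Theta\le0$ there.

For $0\le s<1$, take independent $X\sim\Bern(\delta)$ and $Y\sim\Bern(\eta)$. Let $f=h(X)\ind_{\{Y=1\}}/\eta$, where $h(0)=s$ and $h(1)=(1-(1-\delta)s)/\delta$. Again $I_f(X;Y)=0$, so
\[
\E[\Theta(h)]+\eta\,\Theta(1/\eta)-\eta\,\E[\Theta(h/\eta)]\le0.
\]
Since $\Theta(t)=o(t)$, letting $\eta\downarrow0$ and then $\delta\downarrow0$ gives $\Theta(s)\le0$.

(iii) The generator $\Phi_m$ is of Shannon type with remainder $\Theta(mt)$, whose convex envelope is $\check\Theta(mt)$. Sufficiency therefore follows from (i). Conversely, (ii) applied to $\Phi_m$ gives $2\Theta\le\check\Theta$ on $[m,\infty)$ for every $m>0$, and both sides vanish at zero.

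\section{Proof of Theorem~\ref{thm:forced}}\label{app:forced}

By Theorem~\ref{thm:finite}, $\Phi(0)$ and $\kappa_\Phi$ are finite. Normalize $\Phi(0)=\Phi'(1)=0$. Constant functions and Lemma~\ref{lem:upper} give
\begin{equation}\label{eq:Fsmall}
\Phi(1)\le\Phi(s)\le F(s)\le\kappa_\Phi(s^2+s),\qquad s\ge0.
\end{equation}
Corollary~\ref{cor:F}, applied to $\Phi_m$, gives $\widehat I_{\Phi_m}(Z_n;Z_n)=F_n(nm)/n-\Phi(m)$. Let $a_k\ge0$ be the slope of the affine formula for $m=1/k$, where $k$ is a positive integer. The case $n=1$ identifies the intercept, so
\begin{equation}\label{eq:Fn}
F_n(n/k)=n\big(F(1/k)+a_k\ln n\big),\qquad n\ge1.
\end{equation}

Put $c=a_1$. For $s>1$ and $n=\lceil s\rceil$,
\[
F(s)\le F_n(n)-F(n-s)\le n\big(F(1)+c\ln n\big)-\Phi(1).
\]
Combining this with \eqref{eq:Fsmall} for $s\le1$, we find a constant $C$ such that
\[
F(s)\le s\,(c\ln t+C)\qquad\text{whenever }0\le s\le t\text{ and }t\ge1.
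\]
In particular, $\Phi(t)\le t(c\ln t+C)$ and $F_n(t)\le t(c\ln t+C)$ for all $n$ and all $t\ge1$.

Since $F(0)=0$, we have $F_t(t)\le F_{kt}(t)$ for every positive integer $t$. By \eqref{eq:Fn},
\[
F(1)+c\ln t\ \le\ kF(1/k)+ka_k\ln(kt)\ \le\ c\ln t+C.
\]
Letting $t\to\infty$ shows that $ka_k=c$, and therefore $kF(1/k)\le C-c\ln k$.

Finally, let $A,B$ be independent and uniform on $k$ points, and let $f=k\ind_{\{A=B=1\}}$. This function has mean $1/k$, so
\[
2\Phi(1)-\frac{\Phi(k)}k=k\Delta_\Phi(f)\le kF(1/k)\le C-c\ln k.
\]
As $\Phi(t)/t$ is nondecreasing, we conclude that $\Phi(t)\ge ct\ln t-O(t)$. With the upper bound above, $\Phi(t)=ct\ln t+O(t)$.

\end{document}
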